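\documentclass[pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Maximal enhancement of broadband entangled two-photon absorption\\
by phase modulation in frequency and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resonant spectral phase flip enhances the two-photon absorption (TPA) of broadband entangled photons by a factor that grows as the squared logarithm of the inverse linewidth. The best static phase mask has the same leading behavior. We show that phase modulation in both frequency and time raises the enhancement to $b/(2\pi\gamma)$, where $b$ is the bandwidth of the source and $\gamma$ is the intermediate linewidth. No two-photon state is absorbed more strongly. The method uses two time lenses of opposite sign to exchange the sum and the difference frequency of the photon pair, so that the envelope of the pump pulse becomes the spectrum of the pair. In the limit of a sharp two-photon resonance, it is lossless and works for any set of intermediate levels. For a narrow final level, we also find the exact optimum over all passive linear optics under two constraints. If the light may be stretched in time by a factor $M$, the optimum in the broadband limit is $M$ times that of a static mask. If the pump pulse is rectangular, the optimum for a narrow resonance is $0.112\,b/\gamma$. The linear growth with $b/\gamma$ persists when all modulators are restricted to phase flips.
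\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Energy-time entangled photons can arrive together and still have a sharply defined sum frequency. They therefore drive two-photon absorption (TPA) at a rate that is linear in the photon flux \cite{Gea89,Jav90} and that can be controlled through the spectral phase \cite{Day04}. Since the absolute rates are small \cite{Lan21,Tei26}, it is important to know how much absorption can be obtained from each pair. Li and Hofmann \cite{LH23} considered a flat spectrum of width $b$ and an intermediate level with detuning $\nu$ and linewidth $\gamma$. They found that a phase flip at the resonance, a control that is also known for laser pulses \cite{Dud01}, enhances TPA by
\begin{equation}
\label{flip}
g_{\rm flip}\simeq\Big(\frac{2}{\pi}\ln\frac{2\nu}{\gamma}\Big)^2,
\qquad \gamma\ll\nu\ll b .
\end{equation}
The best static mask cancels the entire phase of the material response. This was studied by Hofmann and Li \cite{LH21,HL21}, and by Carnio, Buchleitner and Schlawin \cite{Car21}, who posed the problem of optimizing a given down-converted state by local operations. More recent work has optimized spectral phases numerically, for entangled photons in molecules \cite{Gir24} and for laser pulses in atomic ensembles \cite{Mel26}. For the problem above, however, the best mask only replaces $2\nu$ by $4\nu$ in Eq.~(\ref{flip}). The optimally absorbed two-photon state, which is known from Refs.~\cite{Sch17,Car21,LH21,Val24,Val26}, does far better. Its spectrum is concentrated at the resonances, so a static mask can extract it from broadband light only by discarding most of the pairs.

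In this paper, we close the gap between these two results. We show that phase modulations of the individual photons can convert broadband pairs into the optimally absorbed frequency difference wavefunction, without loss and without spoiling the two-photon resonance. For a single intermediate level, Eq.~(\ref{flip}) is then replaced by
\begin{equation}
\label{main}
g_{\max}\simeq\frac{b}{2\pi\gamma}.
\end{equation}
The method makes use of the temporal envelope of the pump. At a sharp two-photon resonance, this envelope has no effect on the absorption probability of a pair, with or without a static mask. Once the sum and the difference frequency are exchanged, it determines the spectrum seen by the absorber.

We also determine what can be achieved with fewer resources. If the output may last at most $M$ times as long as the pump pulse, our method is optimal among all passive linear devices for every $M$. If the pump pulse is rectangular, it is again optimal, and it yields $70\%$ of Eq.~(\ref{main}) for a narrow resonance. Both optimality statements hold for any set of intermediate levels, provided that the final level is narrow, as is assumed in Ref.~\cite{LH23}.

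The optical elements we need are well established. Dispersion and a time lens perform a Fourier transform \cite{Kol94,Kau94}. Such operations have been used to compress the spectrum of single photons \cite{Lav13,Kar17}, also with the aim of matching a narrowband absorber \cite{Kar17}, and to change the correlations of photon pairs \cite{Tsa06,Don16,Mit17}. Opposite dispersions or modulations of two entangled photons are known to cancel \cite{Fra92,Har08}, and the spatial profile of a pump has been used to shape a two-photon spectrum \cite{Val07}. Our contributions are the lossless conversion of a broadband pair into the optimal state for TPA and the matching upper bounds.

Section \ref{sec:modulation} introduces the model and derives the effect of the modulation. Section \ref{sec:limits} establishes the limits for arbitrary passive optics. We evaluate the enhancement for one intermediate level in section \ref{sec:single} and for several interfering levels in section \ref{sec:interference}. Conclusions are drawn in section \ref{sec:conclude}.

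\section{Effects of phase modulation in frequency and time on the absorption of entangled photons}
\label{sec:modulation}

We measure the photon frequencies $x_1,x_2$ from half the two-photon transition frequency and write $\Omega=x_1+x_2$ and $\omega=(x_1-x_2)/2$. The symbol $\|\cdot\|$ denotes the $L^2$ norm. A finite set of intermediate levels with detunings $\nu_m$, linewidths $\gamma_m>0$ and complex transition coefficients $C_m$ is described by
\begin{equation}
G(x)=\sum_m\frac{C_m}{z_m-ix}=\int_0^\infty h(\tau)e^{ix\tau}d\tau,
\qquad h(\tau)=\sum_m C_me^{-z_m\tau},\qquad z_m=\gamma_m+i\nu_m .
\end{equation}
In second order perturbation theory, an isolated pair with the symmetric wavefunction $\Psi$ excites a final level of linewidth $\gamma_f$ with an amplitude proportional to $\iint e^{-i\Omega t}[G(x_1)+G(x_2)](\gamma_f-i\Omega)^{-1}\Psi\,dx_1dx_2$ \cite{Sch17,Car21}. The TPA probability is the decay rate of this level times its time integrated population. Using Parseval's theorem and omitting a constant that is independent of $\Psi$, we obtain
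\begin{equation}
\label{P}
P[\Psi]=\int d\Omega\,L(\Omega)\Big|\int\Gamma_\Omega(\omega)\Psi(\Omega,\omega)\,d\omega\Big|^2,
\qquad L(\Omega)=\frac{\gamma_f^2}{\gamma_f^2+\Omega^2},
\end{equation}
where
\begin{equation}
\label{Gamma}
\Gamma_\Omega(\omega)=G(x_1)+G(x_2)=\int_{-\infty}^{\infty}h(|\tau|)\,e^{i\Omega|\tau|/2}e^{i\omega\tau}d\tau .
\end{equation}
Up to a constant factor and complex conjugation, $\Gamma\equiv\Gamma_0$ is the response function of Ref.~\cite{LH23}. With $\tau_0=\|d\Gamma/d\omega\|/\|\Gamma\|$, Parseval's theorem applied to Eq.~(\ref{Gamma}) gives
\begin{equation}
\label{cont}
\|\Gamma_\Omega\|=\|\Gamma\|,\qquad
\|\Gamma_\Omega-\Gamma\|\le\tfrac12|\Omega|\tau_0\|\Gamma\| .
\end{equation}
The quantity $\sqrt P$ is the norm of a linear function of $\Psi$, so it obeys the triangle inequality. Together with the Cauchy-Schwarz inequality, this shows that
\begin{equation}
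\label{absolute}
P[\Psi]\le\|\Gamma\|^2\|\Psi\|^2,\qquad
\big|\sqrt{P[\Psi]}-\sqrt{P[\Psi']}\big|\le\|\Gamma\|\,\|\Psi-\Psi'\| .
\end{equation}
Thus no two-photon state exceeds $P_{\max}=\|\Gamma\|^2$.

The broadband source emits the state
\begin{equation}
\label{input}
\Psi_{\rm in}(\Omega,\omega)=
\begin{cases}\alpha(\Omega)/\sqrt b, & |\omega|<b/2,\\ 0, & |\omega|>b/2,\end{cases}
\qquad
\alpha(\Omega)=\frac{1}{\sqrt{2\pi}}\int a(t)e^{i\Omega t}dt ,
\end{equation}
where $a(t)$ is the normalized pump envelope. We define its duration as energy divided by peak power, $T=1/\max|a|^2$. A sharp two-photon resonance corresponds to $T\to\infty$ at a fixed pulse shape, so that $|\alpha|^2$ concentrates at $\Omega=0$. By Eq.~(\ref{cont}), any state $\alpha(\Omega)\Phi(\omega)$ then has $P\to|\int\Gamma\Phi\,d\omega|^2$, which is the overlap formula used in Ref.~\cite{LH23}. In this limit, the unmodified source and the best static mask give
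\begin{equation}
\label{benchmarks}
P_0=\frac1b\Big|\int_{-b/2}^{b/2}\Gamma\,d\omega\Big|^2,\qquad
P_{\rm mask}=\frac1b\Big(\int_{-b/2}^{b/2}|\Gamma|\,d\omega\Big)^2,
\end{equation}
whatever the shape of the pump. The enhancement factor is $g=P/P_0$. All probabilities refer to one pair emitted by the source, so any loss in the optics is counted.

We now separate the positive and the negative frequencies into two arms, described by the projectors $\Pi_\pm$. In arm $\pm$, we apply the spectral phase $e^{\pm iDx^2/2}$, then the temporal phase $e^{\pm it^2/(2D)}$, and then the same spectral phase again. The temporal phase is a time lens, which takes frequency $x$ to frequency $y$ with the amplitude $\sqrt{\pm iD/2\pi}\,e^{\mp iD(y-x)^2/2}$. The three steps therefore combine into the unitary Fourier transform
\begin{equation}
U_\pm(y,x)=\sqrt{\frac{\pm iD}{2\pi}}\;e^{\pm iDxy}.
\end{equation}
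A second dichroic mirror recombines the arms, so that each photon is transformed by $V_0=\Pi_+U_+\Pi_++\Pi_-U_-\Pi_-$.

The opposite signs are essential. If $\Omega',\omega'$ are the variables of the output frequencies $y_1,y_2$, then $x_1y_1-x_2y_2=\Omega\omega'+\omega\Omega'$, and the kernel of $U_+\otimes U_-$ is
\begin{equation}
\frac{D}{2\pi}\,e^{iD(\Omega\omega'+\omega\Omega')}.
\end{equation}
It couples the old sum frequency to the new difference frequency, and vice versa. Let $\Psi_+$ be the part of $\Psi_{\rm in}$ with $\omega>0$. Carrying out both integrals and dropping the primes, we find the exact result
\begin{equation}
\label{swap}
(U_+\otimes U_-)\Psi_+=\beta(\Omega)\sqrt{\frac D2}\,a(-D\omega),\qquad
\beta(\Omega)=\frac{1}{\sqrt{2\pi T_{\rm out}}}\int_0^{T_{\rm out}}e^{i\Omega t}dt,
\qquad T_{\rm out}=\frac{Db}{2}.
\end{equation}
The flat spectrum has become a flat temporal envelope of duration $T_{\rm out}$, and the pump envelope has become the spectrum. The large bandwidth of the source is what makes the new sum frequency sharp.

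Let $\Phi(\omega)$ be any even, bounded and normalized target wavefunction with a piecewise continuous phase, and put $f=|\Phi|$. We choose the pump
\begin{equation}
\label{pump}
a(t)=\sqrt{2/D}\;f(t/D)\quad\text{for }t<0,\qquad a(t)=0\quad\text{for }t>0 .
\end{equation}
The state in Eq.~(\ref{swap}) then equals $\beta(\Omega)f(\omega)$ for $\omega>0$. The ratio of the durations is independent of $D$,
\begin{equation}
\label{stretch}
T_{\rm out}/T=b\max f^2 ,
\end{equation}
and $D\to\infty$ is just the limit of a sharp two-photon resonance.

Equation (\ref{swap}) does not yet account for the dichroic mirrors, which separate the photons only if $|\omega|>|\Omega|/2$. The weights of the complementary region in $\Psi_{\rm in}$ and in $\beta f$ are
\begin{equation}
\label{eps}
\epsilon_1=\int|\alpha|^2\min\Big(1,\frac{|\Omega|}{b}\Big)d\Omega,\qquad
\epsilon_2\le\int|\beta|^2\min\big(1,|\Omega|\max f^2\big)d\Omega .
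\end{equation}
The operator $V_0\otimes V_0$ maps each quadrant of the $(x_1,x_2)$ plane into itself. Let $Q$ project on the quadrant $x_1>0>x_2$. There, the actual output is $Q(U_+\otimes U_-)Q\Psi_{\rm in}$, whereas $Q\beta f=Q(U_+\otimes U_-)\Psi_+$. Their squared distance is at most $\|\Psi_+-Q\Psi_{\rm in}\|^2=\epsilon_1/2$. The mirror quadrant contributes the same amount, and the output has a weight of at most $\epsilon_1$ in the other two quadrants. Hence
\begin{equation}
\label{error}
\|(V_0\otimes V_0)\Psi_{\rm in}-\beta f\|\le\sqrt{2\epsilon_1}+\sqrt{\epsilon_2}.
\end{equation}
Both errors vanish for $D\to\infty$, since $|\alpha|^2$ and $|\beta|^2$ have fixed shapes with widths proportional to $1/D$.

For a pump with a single hump, the errors can be bounded explicitly. Integration by parts gives $|\alpha|^2\le2/(\pi T\Omega^2)$, so the probability of $|\Omega|>s$ is at most $\min[1,4/(\pi Ts)]$. The average of this probability over $0<s<b$ is $\epsilon_1$. The same argument applies to $\beta$, and with Eq.~(\ref{stretch}) we obtain
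\begin{equation}
\epsilon_1,\ \epsilon_2\le\frac{1+\ln r}{r}\qquad\text{for}\quad r=\frac{\pi bT}{4}\ge1 .
\end{equation}
The conversion is thus accurate whenever the time-bandwidth product of the source is large.

To fix the phase, we add $\theta(x)=\arg\Phi(x)$ to the last spectral phase of the upper arm, with $\theta(x)=0$ for $x<0$. This multiplies the output by $\exp[i\theta(\Omega/2+\omega)+i\theta(\Omega/2-\omega)]$, which tends to $\exp[i\arg\Phi(\omega)]$ for almost every $\omega$ as $\Omega\to0$. Dominated convergence and Eqs.~(\ref{absolute}) and (\ref{error}) now give our first result,
\begin{equation}
\label{result}
\|\Psi_{\rm out}-\beta\Phi\|\to0,\qquad
P[\Psi_{\rm out}]\to\Big|\int\Gamma\Phi\,d\omega\Big|^2
\qquad(D\to\infty).
\end{equation}
In particular, the choice $\Phi=\Gamma^*/\|\Gamma\|$ attains the absolute limit,
\begin{equation}
\label{attained}
P[\Psi_{\rm out}]\to P_{\max}=\|\Gamma\|^2 .
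\end{equation}
This holds for every bandwidth $b$, every set of intermediate levels, and every $\gamma_f>0$.

A fixed fraction of this probability can be reached with phase flips alone. As in a Fresnel zone plate, we replace each of the six phase factors $e^{i\phi_j}$ by $\operatorname{sgn}\cos(\phi_j+\chi_j)$, with constant offsets $\chi_j$. These signs satisfy
\begin{equation}
\frac{1}{2\pi}\int_0^{2\pi}e^{-i\chi}\operatorname{sgn}\cos(\phi+\chi)\,d\chi=\frac2\pi e^{i\phi}.
\end{equation}
We multiply the new output by $\exp(-i\sum_j\chi_j)$ and average over all offsets. Terms with both photons in one arm drop out, because they do not depend on the offsets of the other arm. What remains is $(2/\pi)^6$ times the part of $\Psi_{\rm out}$ with one photon in each arm. By the triangle inequality, some choice of offsets gives a value of $\sqrt P$ at least as large as that of this average. With such a choice, the limit $D\to\infty$ yields
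\begin{equation}
\label{binary}
P_{\rm flips\ only}\ge(2/\pi)^{12}P_{\max}.
\end{equation}

\section{Limits of the enhancement for arbitrary passive optics}
\label{sec:limits}

Equation (\ref{attained}) uses two resources, a stretch in time and a shaped pump. To quantify the role of each, we consider any passive linear device with vacuum in its unused ports, whose output beam meets the absorber once. The device may contain time dependent modulators, dispersive elements, interferometers, filters and frequency converters. It acts on each photon by an operator $V$ of norm at most one, and only the component $(V\otimes V)\Psi_{\rm in}$ in which both photons arrive can cause TPA.

It is convenient to restrict both input frequencies to $|x|<b/2$ by a projector $\Pi_b$. The resulting wavefunction $\Psi_b$ satisfies $\|\Psi_{\rm in}-\Psi_b\|^2=\epsilon_1$, so this changes $\sqrt P$ by at most $\|\Gamma\|\sqrt{\epsilon_1}$. We regard $\Psi_b(x_1,x_2)$ as the kernel of an operator, whose singular values are the Schmidt coefficients \cite{Law00}. After the reflection $x_2\to-x_2$, this operator is $\sqrt{2\pi/b}\,\Pi_b\hat a\Pi_b$, where $\hat a$ denotes multiplication by $a(t)$. Its operator norm is at most $\sqrt{2\pi/(bT)}$. The output kernel $X=V\Psi_bV^{\mathsf T}$ therefore has $\|X\|\le1$ and Schmidt coefficients
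\begin{equation}
\label{sigma}
\sigma_j\le\sigma\equiv\sqrt{\frac{2\pi}{bT}} .
\end{equation}

Suppose first that the device emits light only during a set of times $E$ of total length at most $MT$. Then $X(x,\cdot)$ is obtained by contracting the first photon with the function $e^{ixt}/\sqrt{2\pi}$ restricted to $E$, whose squared norm is at most $MT/(2\pi)$. By Eq.~(\ref{sigma}), the output spectrum obeys
\begin{equation}
\label{bright}
p(x)\equiv\int|X(x,x_2)|^2dx_2\le\frac Mb,\qquad\int p\,dx\le1 .
\end{equation}
This is a temporal form of the brightness theorem of passive optics \cite{Zha19}. Next, $|z_m+ix-i\Omega|\ge\gamma_m$ and $\sqrt L\,|\Omega|\le\gamma_f$ imply, for every $\Omega$,
\begin{equation}
\sqrt{L(\Omega)}\,|G(x)+G(\Omega-x)|\le W(x)\equiv|\Gamma(x)|+\sum_m\frac{\gamma_f|C_m|}{\gamma_m|z_m+ix|}.
\end{equation}
If we use $x_1$ as the inner integration variable in Eq.~(\ref{P}), Minkowski's integral inequality gives $\sqrt{P[X]}\le\int W\sqrt p\,dx$. We bound the contribution of the sum in $W$ by the Cauchy-Schwarz inequality and arrive at
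\begin{equation}
\label{boundM}
\sqrt P\le S(M)+\|\Gamma\|\sqrt{\epsilon_1}+\sqrt\pi\,\gamma_f\sum_m|C_m|\gamma_m^{-3/2},
\end{equation}
where $S(M)$ is the maximum of $\int|\Gamma|f\,d\omega$ over all $f$ with $0\le f\le\sqrt{M/b}$ and $\|f\|\le1$. The maximum is attained by
\begin{equation}
\label{fM}
f_M(\omega)=\min\big(\sqrt{M/b},\ \lambda|\Gamma(\omega)|\big),
\end{equation}
with $\lambda>0$ fixed by $\|f_M\|=1$. Indeed, $f_M$ maximizes $|\Gamma|f-f^2/(2\lambda)$ at each frequency, so $\int|\Gamma|(f-f_M)\,d\omega\le(\|f\|^2-1)/(2\lambda)\le0$ for every admissible $f$.

The modulation of section \ref{sec:modulation} reaches this bound with $\Phi=f_Me^{-i\arg\Gamma}$. Equation (\ref{stretch}) gives $T_{\rm out}\le MT$. In the state $\beta\Phi$, the mean arrival time is uniform on $[0,T_{\rm out}]$, while the distribution of the time difference is independent of $D$. A gate on this interval therefore removes a vanishing weight as $D\to\infty$. Taking first $T\to\infty$ and then $\gamma_f\to0$, we obtain our second result: the optimum over all pump shapes and all passive devices with a stretch of at most $M$ is
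\begin{equation}
\label{optM}
P_{\rm opt}(M)=S(M)^2=\Big(\int|\Gamma|f_M\,d\omega\Big)^2 .
\end{equation}
It equals $P_{\max}$ if and only if $M\ge M_*=b\max|\Gamma|^2/\|\Gamma\|^2$.

Suppose now that the stretch is unlimited, but that the pump pulse is rectangular. The operator $\sqrt{2\pi/b}\,\Pi_b\hat a\Pi_b$ is then positive, and its trace is $\sqrt{2\pi/b}\,(b/2\pi)\sqrt T=1/\sigma$. Since $V$ cannot increase the trace norm, we have $\sum_j\sigma_j\le1/\sigma$ in addition to Eq.~(\ref{sigma}). Let $F(w)$ be the largest integral of $|\Gamma|$ over a set of frequencies of total width $w$, and define
\begin{equation}
\label{R}
R=\max_{w>0}\frac{F(w)^2}{w}.
\end{equation}
The maximum exists because $\Gamma$ is bounded and integrable. We will show that $R$ is the optimal TPA probability.

To this end, we analyze $X$ with the normalized wave packets $q_{t,\omega}(x)=(\pi s^2)^{-1/4}e^{-(x-\omega)^2/(2s^2)}e^{-ixt}$ and put
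\begin{equation}
\xi(t,\omega)=\iint q_{t,\omega}(x_1)\,q_{t,-\omega}(x_2)\,X(x_1,x_2)\,dx_1dx_2 .
\end{equation}
Every normalized function $\psi$ satisfies $\iint|\int q_{t,\omega}\psi\,dx|^2dt\,d\omega=2\pi$. The Schmidt decomposition and the Cauchy-Schwarz inequality thus give
\begin{equation}
\label{xi}
|\xi|\le\sigma,\qquad\iint|\xi|\,dt\,d\omega\le2\pi\sum_j\sigma_j\le\frac{2\pi}{\sigma}.
\end{equation}
Multiplying out the two Gaussians, we also find
\begin{equation}
\int\Gamma(\omega)\xi(t,\omega)\,d\omega=\int e^{-i\Omega t}Y(\Omega)\,d\Omega,\qquad
Y(\Omega)=e^{-\Omega^2/(4s^2)}\int\Gamma^{(s)}(\omega)\,X\big(\tfrac\Omega2+\omega,\tfrac\Omega2-\omega\big)\,d\omega ,
\end{equation}
where $\Gamma^{(s)}$ is the convolution of $\Gamma$ with $(\pi s^2)^{-1/2}e^{-\omega^2/s^2}$. Put $w(t)=\sigma^{-1}\int|\xi|\,d\omega$. At fixed $w(t)$, the integral $\int|\Gamma||\xi|\,d\omega$ is largest when $|\xi|$ takes its maximal value $\sigma$ where $|\Gamma|$ is largest, so it is at most $\sigma F(w(t))$. Parseval's theorem and Eq.~(\ref{xi}) then yield
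\begin{equation}
\|Y\|^2\le\frac{\sigma^2}{2\pi}\int F(w(t))^2dt\le\frac{\sigma^2R}{2\pi}\int w(t)\,dt\le R .
\end{equation}
It remains to compare $Y$ with the amplitude in Eq.~(\ref{P}). The convolution multiplies $h(|\tau|)$ by $e^{-s^2\tau^2/4}$. Using Eq.~(\ref{cont}) and $1-e^{-v^2}\le|v|$, we get
\begin{equation}
\sqrt{L(\Omega)}\,\big\|\Gamma_\Omega-e^{-\Omega^2/(4s^2)}\Gamma^{(s)}\big\|
\le\frac{\|\Gamma\|}{2}\Big(\gamma_f\tau_0+s\tau_0+\frac{\gamma_f}{s}\Big).
\end{equation}
Since $\|X\|\le1$, the right hand side bounds $\sqrt{P[X]}-\|Y\|$. With $s=\sqrt{\gamma_f/\tau_0}$, every passive device therefore obeys
\begin{equation}
\label{boundR}
\sqrt P\le\sqrt R+\|\Gamma\|\Big(\sqrt{\epsilon_1}+\sqrt{\gamma_f\tau_0}+\tfrac12\gamma_f\tau_0\Big).
\end{equation}

This bound is also attained. The optimal set in Eq.~(\ref{R}) is the set on which $|\Gamma|$ exceeds some threshold. Since $|\Gamma|^2$ is even and rational, it is a symmetric union of finitely many intervals. The wavefunction $\Phi=e^{-i\arg\Gamma}/\sqrt w$ on this set gives $P=R$. If the positive half of the set is a single interval, the pump in Eq.~(\ref{pump}) is rectangular and Eq.~(\ref{result}) applies directly. Otherwise, we first produce a single interval of the same width, divide it into sub-bands, and move these into place by opposite frequency shifts in the two arms before applying $\theta$. The shifts are linear temporal phases. They conserve $\Omega$ whenever the photons fall into mirror sub-bands, and the probability of this tends to one as $D\to\infty$. In the same limit as in Eq.~(\ref{optM}), our third result is therefore
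\begin{equation}
\label{optR}
P_{\rm opt}(\text{rectangular pump})=R .
\end{equation}

\section{Optimal enhancement for a single intermediate resonance}
\label{sec:single}

For one level with $C=1$, $z=\gamma+i\nu$ and $\nu\ge0$, we have
\begin{equation}
\Gamma(\omega)=\frac{2z}{z^2+\omega^2},\qquad
\|\Gamma\|^2=\frac{2\pi}{\gamma},\qquad
\int\Gamma\,d\omega=2\pi .
\end{equation}
The enhancement achieved in Eq.~(\ref{attained}) is thus
\begin{equation}
\label{gmax}
g_{\max}=\frac{2\pi b}{\gamma\,(A^2+B^2)},
\end{equation}
where
\begin{equation}
A=2\arctan\frac{b/2+\nu}{\gamma}+2\arctan\frac{b/2-\nu}{\gamma},\qquad
B=\ln\frac{(b/2+\nu)^2+\gamma^2}{(b/2-\nu)^2+\gamma^2}
\end{equation}
are the resonant and off-resonant amplitudes of the unmodified source \cite{LH23}. In the broadband limit, $A\to2\pi$ and $B\to0$, which proves Eq.~(\ref{main}). The growth with $b$ arises because $P_0$ falls as $1/b$ when the pair is spread over more frequencies, while the modulation recovers all of them. With phase flips alone, Eq.~(\ref{binary}) gives $g\ge7\times10^{-4}\,b/\gamma$. This prefactor is small, but the growth is still linear.

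For a comparison with static masks, we substitute $\omega=|z|\tan(\varphi/2)$. This turns $|\Gamma|\,d\omega$ into $d\varphi/\sqrt{1-k^2\sin^2\varphi}$ with $k=\nu/|z|$, so that
\begin{equation}
\label{L1}
\int|\Gamma|\,d\omega=4K(k),
\end{equation}
where $K$ is the complete elliptic integral of the first kind. In the broadband limit, the best mask therefore gives $g_{\rm mask}=[2K(k)/\pi]^2$, with $K(k)\simeq\ln(4\nu/\gamma)$ for $\nu\gg\gamma$.

The dependence on the stretch follows from Eq.~(\ref{optM}). The constraint $f\le\sqrt{M/b}$ and the trial function $f=\sqrt{M/b}$ on $|\omega|<b/(2M)$ show that
\begin{equation}
\sqrt{\frac Mb}\int_{-b/(2M)}^{b/(2M)}|\Gamma|\,d\omega\le S(M)\le\sqrt{\frac Mb}\int|\Gamma|\,d\omega .
\end{equation}
In the broadband limit at fixed $M$, the optimal enhancement is thus exactly
\begin{equation}
\label{gM}
g_{\rm opt}(M)=M\Big(\frac2\pi K(k)\Big)^2=M\,g_{\rm mask}.
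\end{equation}
Without a stretch, time dependent optics offers no advantage in this limit, and the logarithmic law cannot be overcome. At finite $b$, the enhancement saturates at $g_{\max}$ once $M$ reaches $M_*$, which equals $(1+\gamma^2/\nu^2)\,b/(2\pi\gamma)$ for $\nu\ge\gamma$. Neither Eq.~(\ref{main}) nor Eq.~(\ref{gM}) requires a minimal detuning. In contrast, the resonant flip needs $\nu/\gamma\gtrsim2.4$ according to the estimate in Ref.~\cite{LH23}, and no static mask gives any enhancement at $\nu=0$.

Most of the gain is available without a tailored pump. For $\nu\gg\gamma$, the function $|\Gamma|$ approaches $[\gamma^2+(|\omega|-\nu)^2]^{-1/2}$ in the $L^2$ norm. Two windows of half width $u\gamma$ around $\pm\nu$ then have $w=4u\gamma$ and $F=4\operatorname{arsinh}u$, and Eq.~(\ref{optR}) becomes
\begin{equation}
\label{grect}
\frac{R}{P_{\max}}\simeq\max_u\frac{2\operatorname{arsinh}^2u}{\pi u}\approx0.703,
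\qquad g_{\rm rect}\approx0.112\,\frac b\gamma\quad(b\gg\nu).
\end{equation}
The maximum lies at $u\approx3.32$, where $\operatorname{arsinh}u=2u/\sqrt{1+u^2}$. A Gaussian pump produces $f\propto\exp[-2v(|\omega|-\nu)^2/\gamma^2]$. In the same limit, it gives $P/P_{\max}=2\pi^{-3/2}\sqrt v\,e^{2v}K_0(v)^2$, with the modified Bessel function $K_0$. This is about $0.87$ at $v=0.03$.

Table \ref{table} compares the methods at $b=4\nu$, the bandwidth used for the main examples of Ref.~\cite{LH23}. A hundredfold reduction of the linewidth improves the static results by a factor of five or six, whereas the present results grow almost a hundredfold.

\begin{table}[ht]
\caption{\label{table} Enhancement factors at $b=4\nu$, obtained from the closed form expressions. The values for the rectangular pump use the narrow line ratio $0.703$ of Eq.~(\ref{grect}).}
\begin{ruledtabular}
\begin{tabular}{lccc}
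 & $\nu/\gamma=20$ & $\nu/\gamma=200$ & $\nu/\gamma=2000$\\
\hline
Resonant phase flip \cite{LH23} & 3.7 & 10.7 & 21.7\\
Best static mask \cite{HL21,Car21} & 5.5 & 13.6 & 25.7\\
Time lenses, rectangular pump & 8.3 & 80 & 800\\
Time lenses, matched pump & 11.8 & 114 & 1135\\
\end{tabular}
\end{ruledtabular}
\end{table}

The position of the resonance need not be known in advance. A rectangular pump centered at $t=-D\delta$ produces windows around $\omega=\pm\delta$, so a scan of the pump delay is a scan of the frequency. For $\theta=0$ and $\nu,\delta\gg\gamma$, Eq.~(\ref{result}) gives near the resonance
\begin{equation}
P(\delta)\simeq\frac{1}{u\gamma}\left|\ln\frac{\gamma+i(\nu-\delta+u\gamma)}{\gamma+i(\nu-\delta-u\gamma)}\right|^2 .
\end{equation}
At $\delta=\nu$, this is a fraction $2\arctan^2(u)/(\pi u)$ of $P_{\max}$, or $41\%$ for $u=1.39$. The level then appears as a peak with a width of order $\gamma$ and an enhancement of order $b/\gamma$.

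\section{Interference between several intermediate resonances}
\label{sec:interference}

The results of sections \ref{sec:modulation} and \ref{sec:limits} allow arbitrary complex coefficients $C_m$. From Eq.~(\ref{Gamma}), the attainable probability is
\begin{equation}
\label{multi}
P_{\max}=4\pi\int_0^\infty|h(\tau)|^2d\tau
=4\pi\sum_{m,n}\frac{C_mC_n^*}{\gamma_m+\gamma_n+i(\nu_m-\nu_n)} .
\end{equation}
The unmodified source instead has $bP_0\to4\pi^2|\sum_mC_m|^2$ in the broadband limit, which can vanish by destructive interference. It is then more informative to compare with the best static mask. Equation (\ref{benchmarks}) gives
\begin{equation}
\label{ratio}
\frac{P_{\max}}{P_{\rm mask}}\ge b\,\frac{\|\Gamma\|^2}{\big(\int|\Gamma|\,d\omega\big)^2},
\end{equation}
so the advantage grows linearly with the bandwidth for every fixed level structure.

As an example, two levels with equal linewidths $\gamma$, separation $\Delta$ and $C_1=\pm C_2=1$ have
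\begin{equation}
P_{\max}=\frac{4\pi}{\gamma}\Big(1\pm\frac{4\gamma^2}{4\gamma^2+\Delta^2}\Big).
\end{equation}
For the two cases considered in Ref.~\cite{LH23}, $\Delta=40\gamma$ and $\Delta=10\gamma$, the interference term amounts to only $0.25\%$ and $3.8\%$. Resolved levels thus contribute almost their full strength even when their amplitudes cancel for the unmodified source.

This remains true for any number $N$ of levels with a common linewidth and separations of at least $\Delta$. The mean value theorem of Montgomery and Vaughan \cite{MV74} states that, for such frequencies, $I(t)=\int_0^t|\sum_mC_me^{-i\nu_m\tau}|^2d\tau$ differs from $t\sum_m|C_m|^2$ by at most $(2\pi/\Delta)\sum_m|C_m|^2$. Integration by parts turns Eq.~(\ref{multi}) into $P_{\max}=8\pi\gamma\int_0^\infty e^{-2\gamma t}I(t)\,dt$, and hence
\begin{equation}
P_{\max}\ge\frac{2\pi}{\gamma}\Big(1-\frac{4\pi\gamma}{\Delta}\Big)\sum_m|C_m|^2 .
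\end{equation}
Let $\bar K$ be the largest of the values $K(|\nu_m|/|z_m|)$. Equation (\ref{L1}) implies $(\int|\Gamma|\,d\omega)^2\le16\bar K^2N\sum_m|C_m|^2$, so that Eq.~(\ref{ratio}) becomes
\begin{equation}
\frac{P_{\max}}{P_{\rm mask}}\ge\frac{\pi b}{8N\gamma\bar K^2}\Big(1-\frac{4\pi\gamma}{\Delta}\Big),
\end{equation}
whatever the magnitudes and phases of the $C_m$. Apart from logarithmic factors, the advantage for well resolved levels is at least of the order of the source bandwidth divided by the total width of the resonances.

\section{Conclusions}
\label{sec:conclude}

The logarithmic enhancement of broadband entangled TPA by phase flips and matched masks is the limit of optics that does not stretch the light in time. Two opposite time lenses remove this restriction by exchanging the sum and the difference frequency. With a matched pump envelope, they reach the largest TPA probability of any two-photon state, an enhancement of $b/(2\pi\gamma)$ for a single resonance. For a narrow final level, the same scheme is the best passive device at every given stretch, and also for a rectangular pump.

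These results concern the probability per emitted pair, in lowest order perturbation theory and with ideal optical elements. The costs are explicit. At a given mean pair flux, a stretch $M$ requires a peak pump power $M$ times that of a continuous source, and the pairs must remain isolated. The time lenses must sweep a frequency range of about $b/2$, and the dispersive delay $T_{\rm out}$ must be long compared with the lifetimes of the excited levels, which is demanding for narrow atomic lines. A transmission $\eta$ per photon multiplies the enhancement by $\eta^2$, and concentrating the light at the resonance also increases one-photon absorption. Within these conditions, Eq.~(\ref{optM}) states how much absorption a given stretch can provide, and Eqs.~(\ref{pump}) and (\ref{fM}) specify the pump pulse that achieves it.

\begin{thebibliography}{99}
\bibitem{Gea89} J. Gea-Banacloche, Phys. Rev. Lett. \textbf{62}, 1603 (1989).
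\bibitem{Jav90} J. Javanainen and P. L. Gould, Phys. Rev. A \textbf{41}, 5088 (1990).
\bibitem{Day04} B. Dayan, A. Pe'er, A. A. Friesem, and Y. Silberberg, Phys. Rev. Lett. \textbf{93}, 023005 (2004).
\bibitem{Lan21} T. Landes, M. G. Raymer, M. Allgaier, S. Merkouche, B. J. Smith, and A. H. Marcus, Opt. Express \textbf{29}, 20022 (2021).
\bibitem{Tei26} M. C. Teich, M. C. Booth, F. Lissandrin, and B. E. A. Saleh, arXiv:2604.13375.
\bibitem{LH23} B. Li and H. F. Hofmann, ``Enhancement of broadband entangled two-photon absorption by resonant spectral phase flips,'' arXiv:2302.02846.
\bibitem{Dud01} N. Dudovich, B. Dayan, S. M. Gallagher Faeder, and Y. Silberberg, Phys. Rev. Lett. \textbf{86}, 47 (2001).
\bibitem{LH21} B. Li and H. F. Hofmann, arXiv:2105.04121.
\bibitem{HL21} H. F. Hofmann and B. Li, Proc. SPIE \textbf{11835}, 118350P (2021).
\bibitem{Car21} E. G. Carnio, A. Buchleitner, and F. Schlawin, SciPost Phys. Core \textbf{4}, 028 (2021).
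\bibitem{Gir24} S. K. Giri and G. C. Schatz, arXiv:2409.11368.
\bibitem{Mel26} L. B. A. M\'elo, D. Felinto, and M. H. G. de Miranda, arXiv:2602.19443.
\bibitem{Sch17} F. Schlawin and A. Buchleitner, New J. Phys. \textbf{19}, 013009 (2017); arXiv:1510.06726.
\bibitem{Val24} M. Valipour, G. Sarbicki, K. S{\l}owik, and A. D\c{a}browska, arXiv:2411.13274.
\bibitem{Val26} M. Valipour, G. Sarbicki, K. S{\l}owik, and A. D\c{a}browska, arXiv:2604.24560.
\bibitem{Kol94} B. H. Kolner, IEEE J. Quantum Electron. \textbf{30}, 1951 (1994).
\bibitem{Kau94} M. T. Kauffman, W. C. Banyai, A. A. Godil, and D. M. Bloom, Appl. Phys. Lett. \textbf{64}, 270 (1994).
\bibitem{Lav13} J. Lavoie, J. M. Donohue, L. G. Wright, A. Fedrizzi, and K. J. Resch, Nat. Photon. \textbf{7}, 363 (2013).
\bibitem{Kar17} M. Karpi\'nski, M. Jachura, L. J. Wright, and B. J. Smith, Nat. Photon. \textbf{11}, 53 (2017).
\bibitem{Tsa06} M. Tsang and D. Psaltis, Phys. Rev. A \textbf{73}, 013822 (2006).
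\bibitem{Don16} J. M. Donohue, M. Mastrovich, and K. J. Resch, Phys. Rev. Lett. \textbf{117}, 243602 (2016).
\bibitem{Mit17} S. Mittal \textit{et al.}, Phys. Rev. A \textbf{96}, 043807 (2017); arXiv:1704.04528.
\bibitem{Fra92} J. D. Franson, Phys. Rev. A \textbf{45}, 3126 (1992).
\bibitem{Har08} S. E. Harris, Phys. Rev. A \textbf{78}, 021807(R) (2008).
\bibitem{Val07} A. Valencia, A. Cer\'e, X. Shi, G. Molina-Terriza, and J. P. Torres, Phys. Rev. Lett. \textbf{99}, 243601 (2007).
\bibitem{Law00} C. K. Law, I. A. Walmsley, and J. H. Eberly, Phys. Rev. Lett. \textbf{84}, 5304 (2000).
\bibitem{Zha19} H. Zhang, C. W. Hsu, and O. D. Miller, Optica \textbf{6}, 1321 (2019).
\bibitem{MV74} H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) \textbf{8}, 73 (1974).
\end{thebibliography}

\end{document}
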